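# Faster FPT Algorithms for Connected Feedback Vertex Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Connected Feedback Vertex Set we are given an $n$-vertex graph and an integer $k$, and we seek at most $k$ vertices that meet every cycle and induce a connected subgraph. The $O^\star(3^k)$ algorithm of Cygan et al. [FOCS 2011] has remained the fastest for this problem, although the version without connectivity has since been improved. We extend the dense/sparse method of Li and Nederlof [SODA 2020], which Gowda et al. applied to deletion to forest-like graphs, and obtain the following randomized algorithms.

1. For some $\delta>0$, the problem can be solved in time $O^\star((3-\delta)^k)$ and polynomial space. This needs no assumption.
2. Suppose #3-SAT has subexponential algorithms, which is the counting form of the recently announced refutation of the Exponential Time Hypothesis. Then, for every $\varepsilon>0$, the problem can be solved in time $O^\star((2+\varepsilon)^k)$, and also in time $O^\star((1+\varepsilon)^n)$.

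A base below $2$ in the dependence on $k$ would break the $2^{|U|}$ bound for Set Cover with universe $U$ and sets of unbounded size. The notation $O^\star$ suppresses factors polynomial in the input size.

## 1 Introduction

A *feedback vertex set* (fvs) of a graph $G$ is a vertex set $X$ such that $G-X$ is a forest. It is a *connected feedback vertex set* (cfvs) if, in addition, $G[X]$ is connected.

Feedback Vertex Set (FVS), the problem of finding an fvs of size at most $k$, has long been a test case for new parameterized techniques. Its randomized running time went from $O^\star(4^k)$ [2] to $O^\star(3^k)$ with *Cut & Count* [5], and then to $O^\star(2.7^k)$ in the work of Li and Nederlof [15]. Gowda, Lonkar, Panolan, Patel and Saurabh [9] carried the last method over to Independent FVS, Pseudoforest Deletion and Almost Forest Deletion. In October 2026, two preprints [3, 18] announced subexponential algorithms for 3-SAT. Building on these, Kundu, Panolan, Saurabh, Xue and Zehavi [14] gave a randomized subexponential algorithm for FVS.

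The connected version has not shared in this progress. Misra et al. [16] solved it in time $O^\star(46.2^k)$, and Cygan et al. [5] reduced this to $O^\star(3^k)$ in 2011. To our knowledge that is still the record. It is also the bound from which Gaspers [8] starts in his recent treatment of exact algorithms for the problem.

### 1.1 Our Problem, Results and Methods

> **Connected Feedback Vertex Set (CFVS)**  **Parameter:** $k$
>
> **Input:** A graph $G$ on $n$ vertices and an integer $k$.
>
> **Question:** Does $G$ have a cfvs of size at most $k$?

The method of [15, 9] has two cases. If many edges are incident with the solution, a vertex sampled according to its degree is likely to be in the solution, and it is deleted. Otherwise the graph has a small separator, which speeds up Cut & Count.

Two obstacles arise for CFVS. First, vertices of degree one or two cannot be reduced away, since they may be needed as connectors. Second, a sampled vertex must still be connected to the rest of the solution, and this costs a further factor of $2$. Degree sampling guarantees a success probability of at most about $1/2$. Each sampled vertex would therefore cost about $4$, which is worse than the known $3$. We modify the two cases as follows.

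**Dense Case.** We leave the graph unchanged and grow a set $D$ of vertices that we commit to the solution. For any fixed $\lambda>1$, our sampling rules cost only a factor of $\lambda$ per vertex of $D$.

**Sparse Case.** When the rules stop, $G-D$ consists of $O(k)$ vertices together with trees that attach to them in $O(k)$ different ways. We then speed up Cut & Count, either by a separator or by an algorithm for counting satisfying assignments.

The separator gives our first result.

**Theorem 1.1.** *There is a constant $\delta>0$ and a Monte-Carlo algorithm that solves CFVS in time $O^\star((3-\delta)^k)$ and polynomial space.*

Our value of $\delta$ is very small. A much larger gain follows from the counting form of the new satisfiability algorithms, which is also used in [14, 19]. Since those algorithms are recent, we keep it as an explicit hypothesis.

**Assumption A.** *For every $\delta>0$, the satisfying assignments of a 3-CNF formula with $N$ variables and $M$ clauses can be counted in time $O^\star(2^{\delta(N+M)})$.*

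We use only the parity of the count, and a bounded-error algorithm suffices.

**Theorem 1.2.** *Under Assumption A, for every $\varepsilon>0$ there are Monte-Carlo algorithms that solve CFVS in*

1. *time $O^\star((2+\varepsilon)^k)$;*
2. *time $O^\star((1+\varepsilon)^n)$.*

Standard reductions show that the base $2$ is a natural barrier.

**Theorem 1.3.**

1. *If CFVS can be solved in time $O^\star(c^k)$ for some $c<2$, then Set Cover with universe $U$ and arbitrary sets can be solved in time $O^\star(c_1^{|U|})$ for some $c_1<2$.*
2. *If CFVS can be solved deterministically in time $O^\star(2^{o(k)})$, with an effective $o(\cdot)$, then $\mathrm{FPT}=\mathrm{W}[1]$.*

We know of no algorithm for Set Cover as in item 1.

**Earlier ideas that we use.** Section 3 is the algorithm of Cygan et al. [5], including its use of an almost connected fvs, recast in the form we need. The marking procedure in Section 4 follows protrusion decompositions [7, 11]. Our second sampling rule is related to the sparsification lemma [10], graph containers [12] and randomized branching [13]. The random colouring in Section 5 comes from [15]. Subexponential algorithms for FVS itself are due to [14]. We claim no novelty for Theorem 1.3, whose ingredients are in [4, 6]; see [17] for lower bounds of its second type. The main new ingredient is Lemma 4.2, which charges the whole cost of sparsification to the committed vertices and keeps every possible connector.

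## 2 Preliminaries

Graphs are simple. For a subgraph $Q$, we write $N(Q)$ for the set of vertices outside $Q$ with a neighbour in $Q$. The empty set counts as connected. The bracket $[\cdot]$ equals $1$ if its condition holds and $0$ otherwise.

If $G$ is a forest, the answer is yes. If two components contain cycles, the answer is no. So we assume that the input graph is connected and has a cycle, and that $1\le k\le n$.

Every set that our algorithms output is checked, so there are no false positives. A subroutine succeeds *with high probability* if its failure probability is exponentially small in $n$. We omit the routine union bounds over such events.

**Lemma 2.1 (folklore).** *Let $T$ be a forest. The following sets can be computed in polynomial time.*

1. *For $Y\subseteq V(T)$, a set $\widehat Y\supseteq Y$ of size at most $2|Y|$ such that every component of $T-\widehat Y$ has at most two neighbours in $\widehat Y$.*
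2. *For nonnegative vertex weights of total $\Omega$ and any $\tau>0$, a set $Z$ of size at most $\Omega/\tau$ such that every component of $T-Z$ has weight at most $\tau$.*

*Proof.* Root each tree. For item 1, close $Y$ under lowest common ancestors. For item 2, repeatedly put into $Z$ a deepest vertex whose subtree weighs more than $\tau$, and discard that subtree. ∎

**Lemma 2.2 (folklore).** *A nonzero multilinear polynomial of degree at most $d$ over $\mathbb F_q$ is nonzero at a uniformly random point with probability at least $(1-1/q)^d$.*

*Proof.* Choose a monomial of maximum degree and fix all variables outside it arbitrarily. Its coefficient is unchanged, so a nonzero multilinear polynomial in at most $d$ variables remains. Substitute these variables one at a time. At each step, at most one value makes the polynomial identically zero. ∎

As in [5], iterative compression will proceed by contracting edges.

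**Lemma 2.3.** *Let $G'$ arise from $G$ by contracting an edge $uv$ to a vertex $w$ and removing parallel edges. Let $D'$ be the image of a set $D\subseteq V(G)$.*

1. *If $G$ has a cfvs $X\supseteq D$ with $|X\setminus D|\le\ell$, then $G'$ has a cfvs $X'\supseteq D'$ with $|X'\setminus D'|\le \ell$.*
2. *For every such $X'$, the set $S=(X'\setminus\{w\})\cup\{u,v\}$ is an fvs of $G$ with $D\subseteq S$ and $|S\setminus D|\le\ell+2$. Moreover, $G[S]$ has at most two components.*

*Proof.* For item 1, take the image of $X$. It is connected, and $G'-X'$ is a minor of $G-X$.

For item 2, note that $G-S=G'-(X'\cup\{w\})$. If $w\in X'$, then $G[S]$ is connected. Otherwise $S$ is the union of the connected sets $X'$ and $\{u,v\}$. The remaining claims are immediate. ∎

## 3 Cut & Count with Committed Vertices

### 3.1 The Polynomial

Throughout this subsection, $\rho\in D\subseteq W\subseteq V(G)$ and $G-W$ is a forest. The components of $G-W$ are called *pieces*.

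**The Cut Part.** A *colouring* is a map $\sigma:W\to\{\mathbf L,\mathbf R,\mathbf A,\mathbf B\}$ with $\sigma(D)\subseteq\{\mathbf L,\mathbf R\}$ and $\sigma(\rho)=\mathbf L$. Put
$$W_{\rm in}=\sigma^{-1}(\{\mathbf L,\mathbf R\}),\qquad W_{\rm out}=\sigma^{-1}(\{\mathbf A,\mathbf B\}).$$
The colours $\mathbf L,\mathbf R$ are *opposite* to each other, and so are $\mathbf A,\mathbf B$.

For a piece $Q$, a set $Z\subseteq V(Q)$ is *admissible* for $\sigma$ if both of the following hold:

- every component of $Q[Z]$ has a neighbour in $W_{\rm in}$, and all its neighbours in $W_{\rm in}$ have the same colour;
- for every component of $Q-Z$, all its neighbours in $W_{\rm out}$ have the same colour.

Define $\mathrm{exc}(Z)=\sum_P\max\{0,e(P)-1\}$. Here $P$ ranges over the components of $Q-Z$, and $e(P)$ is the number of edges between $P$ and $W_{\rm out}$.

**The Count Part.** We work in characteristic two, with variables $a$, $b$, $(x_v)_{v\in V(G)}$ and $(y_v)_{v\in W}$. Each vertex of $W$, edge of $G[W]$ and piece gets a factor.

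- For $v\in W$, the factor $f_v(\sigma)$ is $ab\,x_v$ if $v\in W_{\rm in}$. It is $1+by_v$ if $\sigma(v)=\mathbf A$, and it is $1$ if $\sigma(v)=\mathbf B$.
- For an edge $e$ of $G[W]$, the factor $f_e(\sigma)$ is $0$ if its ends have opposite colours. Otherwise it is $b$ if both ends are in $W_{\rm out}$, and $1$ in the remaining cases.
- For a piece $Q$,
$$f_Q(\sigma)=\sum_{Z\text{ admissible}}a^{|Z|}\,b^{\mathrm{exc}(Z)}\prod_{v\in Z}x_v .$$

Let $P_j$ be the coefficient of $a^jb^{|W|}$ in
$$\Phi=\sum_\sigma\ \prod_v f_v(\sigma)\prod_e f_e(\sigma)\prod_Q f_Q(\sigma).\tag{1}$$

The factor $f_Q$ depends only on the colours of $N(Q)$. Given $\sigma$ and field values for the $x_v$, we can compute it, as a polynomial in $a$ and $b$, by dynamic programming on the tree $Q$ in polynomial time. The state at a vertex records whether it lies in $Z$ and which colour, if any, its component has seen so far.

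**Lemma 3.1.** *We have*
$$P_j=\sum_X\ \prod_{v\in X}x_v\ \prod_K\ \sum_{v\in V(K)\cap W}y_v ,$$
*where $X$ ranges over the cfvs of size $j$ that contain $D$, and $K$ ranges over the components of $G-X$ that meet $W$. In particular, $P_j$ is multilinear of degree at most $j+|W|$, and it is nonzero exactly when such an $X$ exists.*

*Proof.* Expand (1). Let $X$ be the union of $W_{\rm in}$ and the chosen admissible sets, and let $M$ be the set of vertices $v$ for which the term $by_v$ is chosen. The terms correspond to triples $(X,M,\sigma)$ with these properties:

- $D\subseteq X$, $M\subseteq W\setminus X$ and $W_{\rm in}=X\cap W$;
- every component of $G[X]$ meets $W$;
- $\sigma$ is constant on the $W$-vertices of each component of $G[X]$ and of each component of $G-X$;
- $\sigma(\rho)=\mathbf L$, and all vertices of $M$ are coloured $\mathbf A$.

The monomial of a triple depends only on $(X,M)$. For fixed $(X,M)$, there are two choices of colour for each component of $G[X]$ that avoids $\rho$. There are also two for each component of $G-X$ that meets $W$ but not $M$. So $(X,M)$ survives modulo two exactly when $G[X]$ is connected and $M$ meets all the components of $G-X$ that meet $W$. Let $\kappa$ be the number of these components. Thus $|M|\ge\kappa$ for every surviving pair.

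Let $\xi$ be the sum of the values $\mathrm{exc}$ over all pieces. The exponent of $b$ equals $|W|$ exactly when
$$|M|=|W\setminus X|-|E(G[W\setminus X])|-\xi.\tag{2}$$

In the $\kappa$ components above, contract each component of $G-X-W$ to a vertex, keeping parallel edges. The right side of (2) is the number of vertices minus the number of edges of the resulting multigraph. It is therefore at most $\kappa$, with equality exactly when the multigraph is a forest. Since $G-W$ is a forest, this happens exactly when $G-X$ is a forest.

Hence the pairs that contribute to $P_j$ are those in which $X$ is a cfvs of size $j$ and $M$ has exactly one vertex in each of the $\kappa$ components. ∎

**Lemma 3.2.** *Let $q$ be a power of two. Suppose $P_1,\dots,P_k$ can be evaluated at any point over $\mathbb F_q$ in time $t$. Then a cfvs of size at most $k$ containing $D$, if one exists, can be found with high probability in time*
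$$O^\star\big((1-1/q)^{-(k+|W|)}\,t\big).$$
*The same holds for solutions that avoid a given set $O$, using only points with $x_v=0$ for $v\in O$.*

*Proof.* By Lemma 2.2, random evaluations decide within this time whether $P_j\ne0$, also after some of the $x_v$ have been set to zero. Find a $j$ with $P_j\neq0$. Go through the vertices, and set $x_v=0$ whenever this leaves $P_j$ nonzero. The vertices whose variables remain form an inclusion-minimal set containing a solution of size $j$, so they form a solution. ∎

In the rest of this section and in Section 5, we take $q$ to be the least power of two that is at least $4n$. The overhead in Lemma 3.2 is then polynomial.

### 3.2 $2^{|D|}3^{k-|D|}$ Algorithm in Polynomial Space

A colouring *respects* a forest $J\subseteq G[W]$ if no edge of $J$ has ends of opposite colours. All other colourings contribute zero to (1).

Suppose $J$ spans $W$ and has $c$ components. Colour each tree from its root downwards. A non-root vertex has at most three options, and a vertex of $D$ has at most two. Hence at most
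$$4^c\,2^{|D|}\,3^{|W\setminus D|}\tag{3}$$
colourings respect $J$, and they can be listed with polynomial delay.

**Lemma 3.3.** *Let $G$ be connected and let $D\neq\emptyset$. A cfvs of size at most $k$ containing $D$, if one exists, can be found with high probability in time $O^\star(2^{|D|}3^{k-|D|})$ and polynomial space.*

*Proof.* Put $\ell=k-|D|$. Contract edges one at a time until a single vertex remains, and then undo the contractions. We maintain a cfvs that contains the image of $D$ and has at most $\ell$ other vertices. The single vertex is such a set at the start.

In each step, Lemma 2.3(2) supplies a set $S$, which we use as $W$. We take any vertex in the image of $D$ as $\rho$. By (3) with $c\le2$, we can evaluate (1) in time $O^\star(2^{|D|}3^\ell)$. Lemma 3.2 then gives the next solution, whose existence is guaranteed by Lemma 2.3(1). ∎

## 4 Dense Case

**Definition 4.1.** Let $D\subseteq W$, where $G-W$ is a forest. Let $\mathcal E(D,W)$ be the family of *distinct* sets occurring among

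- the edges of $G[W\setminus D]$, and
- the sets $N(Q)\setminus D$, where $Q$ is a piece.

The pair $(D,W)$ is *$C$-sparse* if $|W|\le Ck$, $|\mathcal E(D,W)|\le Ck$, and every member of $\mathcal E(D,W)$ has size at most $C$.

A sparse pair may have arbitrarily many pieces, and it places no restriction on the edges incident with $D$.

**Lemma 4.2.** *For every $\lambda>1$ there are a constant $C$ and a randomized polynomial-time algorithm* `Sparsify` *with the following properties. Its input is $G$, $k$, a vertex $\rho$ and an fvs $S$ with $|S|\le3k$. It either fails or returns a $C$-sparse pair $(D,W)$ with $\rho\in D$, $|D|\le k$ and $S\subseteq W$. For every fvs $X$ with $\rho\in X$ and $|X|\le k$, there is a $j\in\{1,\dots,k\}$ such that*
$$\Pr\big[\text{a pair is returned},\ |D|=j\text{ and }D\subseteq X\big]\ \ge\ \lambda^{-j}/k .$$

We first fix the constants. Choose a rational $\gamma\in(0,1)$ with $(1-\gamma)^2\lambda\ge1$, and an integer $\Delta\ge1$ with $\gamma\lambda^{\Delta}/2\ge\lambda$. Put
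$$r=\lceil3/\gamma\rceil,\qquad h=2^\Delta,\qquad w=2r+4,\qquad C=1+\left\lceil\frac{hw+2h(r+1)(w+1)}{\gamma}\right\rceil .$$

For the analysis, fix an fvs $X$ of size at most $k$. Call a random nonempty set $D'\subseteq V(G)\setminus D$ *safe* if
$$\mathbb E\big[\lambda^{|D'|}\cdot[D'\subseteq X]\big]\ge1 .$$
We give two rules that produce safe sets without knowing $X$.

### 4.1 Many Subtrees with Many Neighbours

Let $D$ be the current set, with $|D|\le k$. Root each tree of the forest $T=G-(S\cup D)$, and process children before parents.

When processing $v$, let $Q_v$ consist of $v$ and the descendants that it reaches through unmarked vertices. *Mark* $v$ if $Q_v$ has at least $r$ neighbours in $S\setminus D$, and in that case fix $r$ of these neighbours. Let $Y$ be the set of marked vertices.

The subtrees $Q_v$ with $v\in Y$ are pairwise disjoint. Every component of $T-Y$ equals $Q_v$ for its unmarked top vertex $v$, so it has at most $r-1$ neighbours in $S\setminus D$.

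**Reduction 1 (probabilistic).** Suppose $|Y|\ge rk$. Choose $v\in Y$ uniformly, and choose uniformly one of the $r$ fixed neighbours of $Q_v$. Let $D'$ consist of this neighbour.

**Claim 4.3.** *Reduction 1 produces a safe set.*

*Proof.* There are $r|Y|$ equally likely pairs of a subtree and a fixed neighbour. We count the pairs whose neighbour is outside $X$.

At most $k$ subtrees meet $X$, and they account for at most $rk$ pairs. For the other subtrees, the counted pairs are the edges of a bipartite minor of the forest $G-X$. This minor has at most $|Y|+3k$ vertices, and hence at most that many edges. Therefore
$$\Pr[D'\not\subseteq X]\le\frac{rk+|Y|+3k}{r|Y|}\le\frac2r+\frac3{r^2}\le\frac3r\le\gamma .$$
The claim follows because $(1-\gamma)\lambda\ge1$. ∎

### 4.2 Many Distinct Neighbourhoods

Now suppose $|Y|<rk$. Take $\widehat Y$ from Lemma 2.1(1), and put
$$W=S\cup D\cup\widehat Y,\qquad \mathcal E=\mathcal E(D,W).$$
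Then $|W|\le wk$. Every piece has at most $r-1$ neighbours in $S\setminus D$ and at most two in $\widehat Y$. So every member of $\mathcal E$ has size at most $r+1$. For $v\in W\setminus D$, let $d(v)$ be the number of members that contain $v$.

**Reduction 2 (probabilistic).** Suppose $|\mathcal E|>Ck$. Choose $v\in W\setminus D$ with probability proportional to $d(v)$. If $d(v)<h$, let $D'=\{v\}$. Otherwise:

- with probability $1-\gamma$, let $D'=\{v\}$;
- with probability $\gamma$, choose uniformly $h$ distinct members of $\mathcal E$ that contain $v$, and let $D'$ be their union with $v$ removed.

In the second case $|D'|\ge\Delta$, because $D'$ has at least $h=2^\Delta$ distinct subsets.

**Claim 4.4.** *Reduction 2 produces a safe set.*

*Proof.* Call a member of $\mathcal E$ *bad* if it has at least two vertices outside $X$. For each bad member, choose an edge or a piece that gives rise to it. At most $k$ of the chosen pieces meet $X$.

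Each remaining choice yields a path in $G-X$ between two distinct vertices of $W\setminus X$. These paths are distinct, and their interiors are pairwise disjoint and avoid $W$. Since $G-X$ is a forest, there are at most $|W|$ of them. So at most $(w+1)k$ members are bad.

Call $v$ *exceptional* if $d(v)<h$, or if more than $d(v)/(2h)$ of the members containing $v$ are bad. Then
$$\sum_{v\text{ exceptional}}d(v)\ \le\ hwk+2h(r+1)(w+1)k\ \le\ \gamma(C-1)k .$$
On the other hand, $\sum_v d(v)\ge|\mathcal E|-1\ge(C-1)k$. So the chosen vertex is exceptional with probability at most $\gamma$.

Condition on a vertex $v$ that is not exceptional.

- If $v\in X$, the first option contributes $(1-\gamma)\lambda$ to the expectation.
- If $v\notin X$, consider the second option. The expected number of bad members among the $h$ chosen ones is at most $1/2$, so with probability at least $1/2$ none is bad. In that event $v$ is the only vertex outside $X$ in each of them, and $D'\subseteq X$. This contributes at least $\gamma\lambda^\Delta/2\ge\lambda$.

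The overall expectation is at least $(1-\gamma)^2\lambda\ge1$. ∎

### 4.3 Iterating the Reductions

**Algorithm 1:** `Sparsify`$(G,k,S,\rho)$

1. Set $D\leftarrow\{\rho\}$.
2. If $|D|>k$, fail.
3. Compute $Y$. If $|Y|\ge rk$, add the set from Reduction 1 to $D$ and go to Step 2.
4. Compute $W$ and $\mathcal E$. If $|\mathcal E|>Ck$, add the set from Reduction 2 to $D$ and go to Step 2.
5. Return $(D,W)$.

*Proof of Lemma 4.2.* Every round enlarges $D$, so there are at most $k+1$ rounds. A returned pair is $C$-sparse, since $C\ge w\ge r+1$.

Let $\Psi=\lambda^{|D|}\cdot[D\subseteq X]$. Initially $\Psi\ge1$. By Claims 4.3 and 4.4, no round decreases $\Psi$ in conditional expectation. If the algorithm fails, then $\Psi=0$. Writing $p_j$ for the probability in the lemma, we get $\sum_{j=1}^k\lambda^jp_j\ge1$. Some term is therefore at least $1/k$. ∎

## 5 $(3-\delta)^k$ Algorithm in Polynomial Space

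If $D$ is large, Lemma 3.3 already saves more than the sampling costs. If $D$ is small, we use a separator.

### 5.1 Sparse Case

**Lemma 5.1 (Small Separator).** *For every $C$ there are constants $\nu\in(0,1/4]$ and $k_0$ with the following property. Suppose $k\ge k_0$ and we are given*

- *an fvs $S$ with $k/2\le|S|\le3k$, and a spanning forest $J$ of $G[S]$;*
- *a $C$-sparse pair $(D,W)$ with $S\subseteq W$ and $|D|\le k/16$.*

*Then in polynomial time, with high probability, we can find a set $Z$ of $O(1)$ vertices outside $S\cup D$ and disjoint sets $S_1,S_2\subseteq S\setminus D$ such that:*

1. *$|S_1|,|S_2|\ge\nu k$, and every vertex of $S_1\cup S_2$ has degree at most two in $J$;*
2. *no edge joins $S_1$ to $S_2$, and no component of $G-(S\cup D\cup Z)$ has neighbours in both sets.*

*Proof.* Let $\mathcal E=\mathcal E(D,W)$. Let $\Gamma$ be the set of vertices of $S\setminus D$ that have degree at most two in $J$ and lie in at most $16C^2$ members of $\mathcal E$. At least half of the vertices of a forest have degree at most two, and the members of $\mathcal E$ have total size at most $C^2k$. Hence
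$$|\Gamma|\ge k/4-k/16-k/16=k/8 .$$

For $v\in\Gamma$, let $R(v)$ be the union of $\{v\}$ and the members containing $v$. Then $|R(v)|\le c:=16C^3+1$.

Give each vertex $u$ the weight $|\{v\in\Gamma:u\in R(v)\}|$. The total weight is at most $c|\Gamma|$. Put $\tau=|\Gamma|/(4c)$. Apply Lemma 2.1(2) to $T=G-(S\cup D)$, obtaining a set $Z$ with $|Z|\le4c^2$.

Call a vertex of $S\setminus D$ *heavy* if its weight exceeds $\tau$. There are at most $4c^2$ heavy vertices. Let $\Gamma'$ be $\Gamma$ without them. With $k_0=128c^2$ we have $|\Gamma'|\ge\frac34|\Gamma|$.

A *class* is either a component of $T-Z$ or a single non-heavy vertex of $S\setminus D$. A vertex $v\in\Gamma'$ *touches* a class if $R(v)$ meets it. Each such $v$ touches its own class and at most $c$ classes in total. Each class is touched by at most $\tau$ vertices.

We claim that two vertices $u,v\in\Gamma'$ touch a common class if they are adjacent, or if both have a neighbour in one component $P$ of $T-Z$.

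- If they are adjacent, then $\{u,v\}\in\mathcal E$, and both touch the class $\{v\}$.
- If $P$ avoids $W$, then $P$ lies in a piece $Q$. Now $u,v\in N(Q)\setminus D\in\mathcal E$, so again both touch $\{v\}$.
- If $P$ meets $W$, take a shortest path from $v$ to $V(P)\cap W$ whose other vertices lie in $P$. It is an edge of $G[W\setminus D]$, or its interior lies in one piece. In both cases its last vertex is in $R(v)$, so $v$ touches $P$. The same holds for $u$.

Label each class $1$ or $2$, uniformly and independently. Let $S_i$ consist of the vertices of $\Gamma'$ that touch only classes labelled $i$. These sets are disjoint, and the claim gives item 2.

Each $u\in\Gamma'$ shares a class with at most $c\tau=|\Gamma|/4$ vertices. So at least $\frac38|\Gamma|^2\ge k^2/256$ ordered pairs $(u,v)$ from $\Gamma'$ share no class. For each such pair, $\Pr[u\in S_1,\ v\in S_2]\ge4^{-c}$.

With $\theta=4^{-c}/512$, we obtain $\mathbb E\big[|S_1||S_2|\big]\ge2\theta k^2$. Since $|S_1||S_2|\le9k^2$, the product is at least $\theta k^2$ with probability at least $\theta/9$. In that event both sets have size at least $\nu k$, where $\nu=\theta/3$. We repeat the labelling polynomially many times. ∎

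**Lemma 5.2.** *In the setting of Lemma 5.1, suppose also that $D\ne\emptyset$, that $|S|\le k+2$, and that $J$ has at most two components. Then a cfvs of size at most $k$ containing $D$, if one exists, can be found with high probability in polynomial space and time*
$$O^\star\big(4^{|D|}\,3^k\,(4/9)^{\nu k}\big).$$

*Proof.* Apply Section 3.1 with $W^*=S\cup D\cup Z$ in place of $W$, and let $W_0=W^*\setminus(S_1\cup S_2)$. By Lemma 5.1(2), no factor of (1) depends on both $S_1$ and $S_2$. Let $\Pi_1$ be the product of the factors that depend on $S_1$, and let $\Pi_2$ be the product of the others. Then
$$\Phi=\sum_{\sigma_0}\Big(\sum_{\sigma_1}\Pi_1(\sigma_0,\sigma_1)\Big)\Big(\sum_{\sigma_2}\Pi_2(\sigma_0,\sigma_2)\Big),$$
where $\sigma_0,\sigma_1,\sigma_2$ colour $W_0,S_1,S_2$, respectively.

We list only partial colourings that respect the edges of $J$ within their domain, since the others contribute zero. A vertex of $S_1\cup S_2$ has at most two neighbours in $J$, and each forbids one colour. So every listed $\sigma_0$ extends to $S_1$ and to $S_2$, and the extensions can be listed with polynomial delay.

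The forest $J-S_2$ has $|S|-|S_2|$ vertices and at most $2+|S_2|$ components. Hence the number of listed pairs $(\sigma_0,\sigma_1)$ is at most
$$4^{|D|+|Z|}\cdot3^{|S|-|S_2|}\,(4/3)^{2+|S_2|}=O\big(4^{|D|}3^k(4/9)^{\nu k}\big).$$
The same bound holds for the pairs $(\sigma_0,\sigma_2)$. Lemma 3.2 completes the proof. ∎

### 5.2 Combining the Dense and Sparse Cases

Fix $\lambda=5/4$. Take $C$ from Lemma 4.2 and $\nu,k_0$ from Lemma 5.1. Put $\mu=\nu/4\le1/16$.

**Algorithm 2:** `Compress`$(G,k,S)$

*Input:* a connected graph $G$ and an fvs $S$ of size at most $k+2$ that induces at most two components.

1. If $G$ is a forest, return $\emptyset$.
2. If $k<k_0$ or $|S|<k/2$, try every vertex $\rho$. Use (3) and Lemma 3.2 with $D=\{\rho\}$ and $W=S\cup\{\rho\}$.
3. Otherwise, for every vertex $\rho$ and every $j\le k$, run `Sparsify`$(G,k,S,\rho)$ independently $\lceil nk\lambda^j\rceil$ times. For each returned pair with $|D|=j$, apply Lemma 3.3 if $j\ge\mu k$, and Lemma 5.2 if $j<\mu k$.
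4. Return any solution found. If there is none, return *Infeasible*.

**Theorem 1.1 (restated).** *For some $\delta>0$, CFVS can be solved with high probability in time $O^\star((3-\delta)^k)$ and polynomial space.*

*Proof.* Contract $G$ to one vertex and undo the contractions one at a time, maintaining a cfvs of size at most $k$. By Lemma 2.3 with $D=\emptyset$, each step is a valid call to `Compress`. If the input is a yes-instance, so is every intermediate graph.

Consider one call, on a graph that has a cycle and a solution $X$. Step 2 is correct by Lemma 3.2. In Step 3, take $\rho\in X$ and the value $j$ given by Lemma 4.2. With high probability, one of the runs returns a pair with $|D|=j$ and $D\subseteq X$. The corresponding subroutine then finds a solution with high probability.

Step 2 takes time $O^\star(3^{k/2})$. Up to polynomial factors, a value $j\ge\mu k$ costs
$$\lambda^j\,2^j\,3^{k-j}=(5/6)^j\,3^k\le(5/6)^{\mu k}\,3^k .$$
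A value $j<\mu k$ costs
$$\lambda^j\,4^j\,3^k(4/9)^{\nu k}\le\big(5^{1/4}\cdot4/9\big)^{\nu k}\,3^k\le(2/3)^{\nu k}\,3^k .$$
All three bases are smaller than $3$, and every subroutine uses polynomial space. ∎

## 6 $(2+\varepsilon)^k$ Algorithm

Throughout this section we use Assumption A.

### 6.1 Sparse Case

**Lemma 6.1.** *Fix $\varepsilon>0$, a constant $C'$ and a power of two $q$. Suppose we are given:*

- *at most $C'N$ variables, each with four possible values;*
- *tables for $m\le C'N$ functions $g_1,\dots,g_m$, each depending on at most $C'$ variables and taking values in $\mathbb F_q[a,b]$;*
- *exponents $\alpha,\beta\le C'N$.*

*Then the coefficient of $a^\alpha b^\beta$ in $\sum_\sigma\prod_i g_i(\sigma)$ can be computed in time $O^\star(2^{\varepsilon N})$.*

*Proof.* Write $g_i(\sigma)[s,t]$ for the coefficient of $a^sb^t$ in $g_i(\sigma)$. We need the sum of $\prod_i g_i(\sigma)[\alpha_i,\beta_i]$ over all $\sigma$ and all exponents with $\sum_i\alpha_i=\alpha$ and $\sum_i\beta_i=\beta$.

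For a constant $H$ that is a power of two, write
$$\alpha_i=H\alpha_i'+\alpha_i'',\qquad\beta_i=H\beta_i'+\beta_i'',\qquad 0\le\alpha_i'',\beta_i''<H .$$
The vector of quotients has at most $2C'N$ entries, whose sum is at most $2C'N/H$. There are at most $(e(H+1))^{2C'N/H}$ such vectors. Choose $H$ so that this is at most $2^{\varepsilon N/2}$, and enumerate them.

Fix the quotients and an element $z\in\mathbb F_q$. Build a Boolean circuit whose inputs encode $\sigma$ and the remainders. It accepts when both exponent sums are correct and $\prod_i g_i(\sigma)[\alpha_i,\beta_i]=z$. This circuit has $O(N)$ gates of fan-in at most two:

- each coefficient is a function of a constant number of input bits;
- each multiplication in $\mathbb F_q$ takes a constant number of gates;
- a balanced tree of adders sums the remainders with $\sum_{i\ge1}\lceil m/2^i\rceil\cdot O(i)=O(m)$ gates, where $i$ runs up to $\lceil\log m\rceil$.

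Introducing one variable per gate gives a 3-CNF formula of size $O(N)$ whose satisfying assignments correspond bijectively to the accepted inputs. Let $n_z$ be their number. By Assumption A with a small enough $\delta$, we can compute $n_z$ in time $O^\star(2^{\varepsilon N/2})$.

The fixed quotients contribute $\sum_z(n_z\bmod2)\,z$ to the desired coefficient. We add these contributions. ∎

### 6.2 Combining the Dense and Sparse Cases

**Theorem 1.2(1) (restated).** *For every $\varepsilon>0$, CFVS can be solved with high probability in time $O^\star((2+\varepsilon)^k)$.*

*Proof.* Fix $\eta>0$ with $2^{1+3\eta}\le2+\varepsilon$. Take $C$ from Lemma 4.2 for $\lambda=2^\eta$. Choose a constant power of two $q$ with $(1-1/q)^{-(C+1)}\le2^\eta$.

Compute an fvs $S$ of at most twice the minimum size, using the polynomial-time algorithm of [1]. If $|S|>2k$, answer no. Otherwise, for every vertex $\rho$, run `Sparsify` $\lceil nk\lambda^k\rceil$ times. If a solution $X$ exists, then with high probability some returned pair has $D\subseteq X$.

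For a returned pair $(D,W)$, we evaluate $P_1,\dots,P_k$ over $\mathbb F_q$ as follows. Enumerate the at most $2^{|D|}\le2^k$ colourings of $D$. For each of them, multiply the factors of (1) together in these groups:

- for each member $E$ of $\mathcal E(D,W)$, the factors of the pieces $Q$ with $N(Q)\setminus D=E$, together with the edge factor of $E$ if $E$ is an edge;
- for each $v\in W\setminus D$, the factor $f_v$ and the factors of the edges from $v$ to $D$;
- one group for all remaining factors, which depend only on the colours of $D$.

This gives at most $2Ck+1$ functions, each depending on the colours of at most $C$ vertices of $W\setminus D$. Their tables can be computed in polynomial time. Lemma 6.1 with $N=k$ and $C'=3C$ evaluates the remaining sum in time $O^\star(2^{\eta k})$.

Thus one evaluation takes time $O^\star(2^{(1+\eta)k})$. Lemma 3.2 adds a factor $2^{\eta k}$, and the runs of `Sparsify` add another. The total is $O^\star(2^{(1+3\eta)k})$. ∎

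### 6.3 Dependence on $n$

**Theorem 1.2(2) (restated).** *For every $\varepsilon>0$, CFVS can be solved with high probability in time $O^\star((1+\varepsilon)^n)$.*

*Proof.* Fix $\eta>0$ with $2^{4\eta}\le1+\varepsilon$, and fix a solution $X$. As in the previous proof, $O^\star(2^{\eta n})$ runs of `Sparsify` include one that returns a $C$-sparse pair $(D,W)$ with $D\subseteq X$. The graph $G-D$ has at most $(2C+1)n$ edges. Indeed, there are at most $Ck$ edges within $W\setminus D$, at most $n$ within pieces, and at most $Cn$ between these two parts.

Let $t$ be a large constant. Start from $D^*=D$. While some vertex of $X\setminus D^*$ has neighbours in more than $t$ components of $G[D^*]$, add it to $D^*$. Each addition lowers the number of components by at least $t$, so at most $n/t$ vertices are added. The algorithm tries all sets of at most $n/t$ added vertices. For large $t$ there are at most $2^{\eta n}$ of them.

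Let $O$ be the set of vertices outside $D^*$ with neighbours in more than $t$ components of $G[D^*]$. For the correct choice, $O\cap X=\emptyset$. Apply Section 3.1 with $D^*$ and $V(G)$ in place of $D$ and $W$, and set $x_v=0$ for $v\in O$.

A colouring contributes only if it is constant on each component of $G[D^*]$ and gives the vertices of $O$ the colours $\mathbf A$ or $\mathbf B$. So we use one colour variable for each component of $G[D^*]$ and one for each other vertex, and we enforce the allowed colours by unary factors.

The edges inside $D^*$ and those between $O$ and $D^*$ now have factor $1$. Every vertex outside $D^*\cup O$ is adjacent to at most $t$ components, and its edges to one component merge into one factor. This leaves $O(n)$ factors, each depending on at most two variables.

Lemma 6.1 evaluates the sum in time $O^\star(2^{\eta n})$. For a large enough constant $q$, Lemma 3.2 adds a factor $2^{\eta n}$. The total is $O^\star(2^{4\eta n})$. ∎

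## 7 Lower Bounds

*Proof of Theorem 1.3.* Let $(U,\mathcal F,t)$ be an instance of Set Cover with $1\le t\le|U|$. Take the incidence graph of elements and sets, and add a vertex $\rho$ adjacent to all the sets. To each vertex of $U\cup\{\rho\}$, attach a triangle whose other two vertices are new.

A cfvs meets all these triangles and is connected, so it contains $U\cup\{\rho\}$. The sets it contains must cover $U$. Conversely, any cover together with $U\cup\{\rho\}$ is a cfvs. Hence the instance is equivalent to CFVS with $k=|U|+1+t$.

For item 1, choose an integer $p$ with $c^{1+1/p}<2$. Add fewer than $p$ new elements, each with a singleton set, and increase $t$ by the same amount so that $p$ divides $t$. Replace $\mathcal F$ by the family of all unions of at most $p$ sets, and replace $t$ by $t/p$. This gives an equivalent instance of polynomial size, for which $k\le(1+1/p)|U|+O(1)$.

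For item 2, take an instance of the W[1]-hard problem Multicoloured Clique, with classes $V_1,\dots,V_p$ and $N$ vertices. Give each vertex $v$ a distinct binary name $v_1\cdots v_s$, where $s=\lceil\log N\rceil$. The universe contains every $i\le p$, every pair $\{i,j\}$, and every tuple $(i,j,l,\beta)$ with $i\ne j$, $l\le s$ and $\beta\in\{0,1\}$. The sets are as follows.

- A vertex $v\in V_i$ gives the set consisting of $i$ and all tuples $(i,j,l,v_l)$.
- An edge $uv$ with $u\in V_i$ and $v\in V_j$ gives the set consisting of $\{i,j\}$, all tuples $(i,j,l,1-u_l)$ and all tuples $(j,i,l,1-v_l)$.

A cover by $p+\binom p2$ sets must choose exactly one vertex per class and one edge per pair of classes. It covers all tuples exactly when the chosen edges join the chosen vertices.

So we obtain an equivalent instance of CFVS with $k=O(p^2\log N)$. If $k$ exceeds a computable function of $p$, the assumed exponent $o(k)$ is at most $k/p^2=O(\log N)$. Otherwise it is bounded by a function of $p$. Multicoloured Clique is therefore fixed-parameter tractable. ∎

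## 8 Conclusion

We extended the dense/sparse method of [15, 9] to a problem in which sampled vertices cannot be deleted. This breaks the $3^k$ bound for CFVS unconditionally. Under Assumption A it brings the base down to $2+\varepsilon$, and going below $2$ would require a faster algorithm for Set Cover.

Several questions remain. Can one reach a base well below $3$ without Assumption A, or replace that assumption by its decision version? Can the algorithms be derandomized at the same cost? Would a faster algorithm for Set Cover, in turn, speed up CFVS? Finally, does the base $2+\varepsilon$ extend to connected deletion to every minor-closed class of bounded treewidth?
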